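# Short proofs of Kumashiro's theorems on canonical reduction number two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumashiro proved two theorems on rings of canonical reduction number at most two. One compares almost Gorenstein and nearly Gorenstein rings, and the other characterizes idealizations of trace ideals. We prove both, with all their equivalent conditions and over any residue field, from textbook facts about canonical modules. The original proofs pass through a general criterion involving an isomorphism $\operatorname{tr}(\omega)\cong\omega^*$. Ours bypass the hard direction of that criterion, and we show by an example that this direction fails in dimension two.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring with canonical module $\omega_R$ and type $\mathrm r(R)$. Write $M^*=\operatorname{Hom}_R(M,R)$ and $\operatorname{tr}(M)=\sum_{f\in M^*}f(M)$. A *trace ideal* is an ideal of the form $\operatorname{tr}(M)$, or equivalently an ideal $I$ with $\operatorname{tr}(I)=I$. A *canonical ideal* is an ideal isomorphic to $\omega_R$.

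The *canonical reduction number* $\operatorname{can.red}R$ of [K] is the least $n$ for which there are a canonical ideal $\omega$ and an element $a\in R$ with $\omega^{n+1}=a\omega^n$ and $a^j\in\omega^j$ for $j\gg0$. It is $\infty$ if there is no such $n$.

The ring $R$ is *nearly Gorenstein* if $\operatorname{tr}(\omega_R)\supseteq\mathfrak m$ [HHS]. If $\dim R=1$ and $\omega\subsetneq R$ is a canonical ideal, write $\ell(R/\omega^n)=e_0(\omega)n-e_1(\omega)$ for $n\gg0$. Then $R$ is *almost Gorenstein* if it has such an $\omega$ with $e_1(\omega)\le \mathrm r(R)$ [GMP].

These are the two main theorems of [K], in their full forms.

**Theorem A** ([K, Theorems 1.1 and 3.12]). *If $\dim R=1$, the following are equivalent.*

- (a) *$R$ is almost Gorenstein.*
- (b) *$R$ is nearly Gorenstein and $\operatorname{can.red}R\le2$.*
- (c) *$R$ is nearly Gorenstein and has a canonical ideal $\omega$ such that $R/(R:S)$ is Gorenstein or zero, where $S=\bigcup_n(\omega^n:\omega^n)$.*

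The ring $S$ does not depend on $\omega$. It is written $R[\omega/a]$ in [K].

**Theorem B** ([K, Theorems 1.2 and 4.2]). *Let $R$ be Gorenstein of dimension $d>0$, let $M$ be a faithful maximal Cohen–Macaulay $R$-module, and let $A=R\ltimes M$. The following are equivalent.*

- (a) *$\operatorname{can.red}A\le2$.*
- (b) *$\operatorname{tr}_A(\omega_A)\cong\operatorname{Hom}_A(\omega_A,A)$.*
- (c) *$M$ is isomorphic to a trace ideal $I$ of $R$.*
- (d) *$M^*$ is isomorphic to a finite birational extension $B$ of $R$ such that $B_{\mathfrak M}$ is Cohen–Macaulay of dimension $d$ for every maximal ideal $\mathfrak M$ of $B$.*

*If these hold and $A$ is not Gorenstein, then $\mathrm r(A)=\mathrm r(R/I)+2$.*

### Previous proofs

Herzog, Hibi and Stamate showed that one-dimensional almost Gorenstein rings are nearly Gorenstein [HHS, Proposition 6.1]. Kumashiro's proofs of Theorems A and B both use the criterion [K, Theorem 2.13]
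$$\operatorname{can.red}R\le 2\iff\operatorname{tr}(\omega_R)\cong\omega_R^*. \tag{$*$}$$

His proof of Theorem A also imports [GMP, Theorems 3.11 and 3.16], which already bound the reduction number of an almost Gorenstein ring. It then descends from an infinite residue field. His proof of Theorem B uses a correspondence between trace ideals and birational extensions. For the type formula, it proves a specialization result for trace ideals, reduces to dimension one, and quotes [GKL, Proposition 6.5].

The only other route I know to A(a)$\Leftrightarrow$(b) combines three results, collected in Esentepe [E, §§1–2]:

- a non-Gorenstein $R$ is almost Gorenstein exactly when $R:S=\mathfrak m$ [DMS, Proposition 7.1];
- $R:S=\operatorname{tr}(\omega_R)$ exactly when $\operatorname{tr}(\omega_R)\cong\omega_R^*$ [DL, Proposition 4.7];
- the criterion $(*)$.

The related characterizations in [IK] and [HM] also rely on results of [K] or [GMP].

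### What is new

The contribution is the proofs, which assume none of the results just listed.

1. The equivalence A(a)$\Leftrightarrow$(b) comes down to one length identity and one inclusion. No change of rings is needed.
2. Condition A(c) is handled by linear algebra. This gives the bound $\operatorname{can.red}R\le 1+\mathrm r(R/(R:S))$, whose type-one case is [K, Lemma 3.11].
3. Theorem B is a single cycle of short implications. Its type formula is a direct count of generators in every dimension.
4. The implication $\Leftarrow$ of $(*)$ is false in dimension two (Section 5). Since [K] uses it to obtain B(a), our proof also closes a gap.

The conductor $R:S$ and length counts by canonical duality are standard tools from [GMP, §3]. The computation in Lemma 1(iii) and the model of $\omega_A$ in Section 4 also appear in [K]. Lemma 2 is classical [L, §1]. All are proved here.

## 2. Preliminaries

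A *fractional ideal* is a finitely generated submodule of the total quotient ring $Q$ of $R$ that contains a nonzerodivisor. Colons are taken in $Q$. For fractional ideals, $\operatorname{Hom}(Y,X)=X:Y$. Hence isomorphisms between them are multiplications by units of $Q$, and $\operatorname{tr}(X)=X(R:X)$. We write $\mu$ for the minimal number of generators.

We use the following facts from [BH, §3.3].

- The canonical module is faithful and maximal Cohen–Macaulay, and it localizes. We have $\operatorname{End}(\omega_R)=R$ and $\mu(\omega_R)=\mathrm r(R)$. The ring $R$ is Gorenstein if and only if $\omega_R\cong R$.
- The functor $\operatorname{Hom}(-,\omega_R)$ is a duality on maximal Cohen–Macaulay modules. In particular, suppose $\dim R=1$ and $K\cong\omega_R$ is a fractional ideal. Then $X\mapsto K:X$ is an inclusion-reversing involution on fractional ideals, so it preserves lengths of quotients.
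- For a finite local homomorphism $R\to T$ of Cohen–Macaulay local rings, $\omega_T\cong\operatorname{Ext}_R^{\dim R-\dim T}(T,\omega_R)$.

For a canonical fractional ideal $K$, the equality $R=K:K$ gives
$$R:X=K:KX. \tag{1}$$

In the definition of $\operatorname{can.red}$, the element $a$ is a nonzerodivisor because $aR\supseteq\omega^{n+1}$. Dividing by $a$, or conversely clearing denominators, shows that $\operatorname{can.red}R\le n$ if and only if some canonical fractional ideal $K$ satisfies
$$1\in K^n=K^{n+1}.$$
Call $K$ *normalized* if this holds for some $n$. The eventual value $S$ of the powers of $K$ is then a ring, and $K\subseteq KS=S$. We do not assume $1\in K$. Put
$$\mathfrak c=R:S,\qquad \tau=\operatorname{tr}(\omega_R)=K(R:K).$$
The conductor $\mathfrak c$ is an ideal of both $R$ and $S$.

**Lemma 1.** *Let $K$ be normalized.*

- (i) *$\operatorname{can.red}R\le n$ if and only if $K^n=S$.*
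- (ii) *$\mathfrak c=K:S=K\mathfrak c$. Hence $\mathfrak c\subseteq R:K$ and $\mathfrak c\subseteq\tau$.*
- (iii) *If $K^2=S$, then $\tau=\mathfrak c=R:K$.*

*Proof.* (i) Suppose $(uK)^n=(uK)^{n+1}$ for a unit $u$ of $Q$. Then $(uK)^n=u^NS$ for $N\gg0$. So $K^n$ is an $S$-module, and $K^n=K^nS=S$. The converse is clear.

(ii) By (1), $\mathfrak c=K:KS=K:S$. Also $K\mathfrak c=KS\mathfrak c=S\mathfrak c=\mathfrak c$.

(iii) By (1) and (ii), $R:K=K:K^2=\mathfrak c$. Thus $\tau=K\mathfrak c=\mathfrak c$. ∎

## 3. Proof of Theorem A

Let $\dim R=1$. Each condition of Theorem A includes the existence of a canonical ideal. Fix any canonical ideal $\omega\subsetneq R$. It is $\mathfrak m$-primary.

**Lemma 2.** *There is a unit $a$ of $Q$ such that $K=\omega/a$ is normalized. Its ring $S$ equals $\bigcup_n(\omega^n:\omega^n)$, and $e_1(\omega)=\ell(S/R)$.*

*Proof.* The one-dimensional graded ring $\bigoplus_i\omega^i/\mathfrak m\omega^i$ has a homogeneous parameter. Lift a high power of it to $x\in\omega^h$. By Nakayama's lemma, $\omega^{2h}=x\omega^h$.

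Thus $S=\omega^h/x$ is a ring. It is finite over $R$, hence semilocal. Since $(\omega S)^h=xS$, the ideal $\omega S$ is invertible and therefore principal, say $\omega S=aS$.

For $n\ge h$, the ideal $\omega^n$ is an $S$-module, so $\omega^n=\omega^nS=a^nS$. This gives $K^n=S=\omega^n:\omega^n$ and
$$\ell(R/\omega^n)=n\,\ell(S/aS)-\ell(S/R).\qquad ∎$$

If $R$ is Gorenstein, then $\omega$ is principal, so $K=S=R$ and all three conditions hold. Assume from now on that $R$ is not Gorenstein. Then no map $K\to R$ is surjective, since it would be an isomorphism. Hence
$$\mathfrak c\subseteq\tau\subseteq\mathfrak m. \tag{2}$$

Dualize $R\subseteq S$ into $K$. Since $\mathfrak c=\mathfrak cK\subseteq\mathfrak mK$, we obtain
$$e_1(\omega)=\ell(S/R)=\ell(K/\mathfrak c)=\mathrm r(R)+\ell(\mathfrak mK/\mathfrak c).$$
The last term vanishes if $\mathfrak c=\mathfrak m$. Conversely, if it vanishes, then $\mathfrak m\subseteq\mathfrak mS=\mathfrak mKS=\mathfrak c$. Therefore
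$$R\text{ is almost Gorenstein}\iff\mathfrak c=\mathfrak m. \tag{3}$$

**(b)$\Rightarrow$(a).** Lemma 1 gives $\mathfrak c=\tau=\mathfrak m$. Apply (3).

**(a)$\Rightarrow$(b).** By (2) and (3), $\mathfrak c=\tau=\mathfrak m$, so $R$ is nearly Gorenstein. Moreover,
$$\mathfrak c\subseteq R:K\subseteq(R:K)S=(R:K)KS=\tau S=\mathfrak c.$$
Thus $K:K^2=R:K=\mathfrak c=K:S$. By duality, $K^2=S$.

This proves [K, Theorem 1.1]. It remains to add condition (c). By (3), (a) implies (c). The case $s=1$ of the next proposition shows that (c) implies (b).

**Proposition 3.** *If $s=\mathrm r(R/\mathfrak c)$, then $\operatorname{can.red}R\le s+1$.*

*Proof.* Let $H$ be the image of $K$ in the finite-dimensional $R/\mathfrak m$-algebra $\Lambda=S/\mathfrak mS$. Since $K:(K+\mathfrak mS)=R\cap(\mathfrak c:\mathfrak m)$, duality gives
$$\dim\Lambda/H=\ell\big((R\cap(\mathfrak c:\mathfrak m))/\mathfrak c\big)=s.$$
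We know that $H^n=\Lambda$ for $n\gg0$. By Nakayama's lemma, it suffices to show $H^{s+1}=\Lambda$.

For this we may extend scalars to an infinite field. The subspace $H$ lies in none of the finitely many maximal ideals of $\Lambda$, so it contains a unit $u$. Replacing $H$ by $u^{-1}H$ preserves every $\dim H^n$, so we may assume $1\in H$. The chain $H\subseteq H^2\subseteq\cdots$ then increases strictly until it reaches $\Lambda$, which takes at most $s$ steps. ∎

A similar dimension count is used for another purpose in [HM, §2].

## 4. Proof of Theorem B

The ring $A$ is Cohen–Macaulay and local, and $\omega_A\cong\operatorname{Hom}_R(A,R)$.

Whenever $M$ is isomorphic to an ideal $I$, that ideal is faithful and so contains a nonzerodivisor. We can then write
$$A=R+I\varepsilon\subseteq Q[\varepsilon],\qquad\varepsilon^2=0,$$
and $Q[\varepsilon]$ is the total quotient ring of $A$. Pair two elements of $Q[\varepsilon]$ by taking the coefficient of $\varepsilon$ in their product. This pairing identifies $\operatorname{Hom}_R(A,R)$, as an $A$-module, with
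$$K=(R:I)+R\varepsilon. \tag{4}$$

**(a)$\Rightarrow$(b).** Apply Lemma 1(iii) to $A$.

**(b)$\Rightarrow$(c).** We first show that $M$ is isomorphic to an ideal. Let $\mathfrak p$ be a minimal prime of $R$, and let $T=R_{\mathfrak p}\ltimes M_{\mathfrak p}$. This is an Artinian local ring; call its residue field $\kappa$. By (b), $\operatorname{Hom}_T(\omega_T,T)$ embeds in $T$. Its socle $\operatorname{Hom}_T(\omega_T\otimes\kappa,T)$ has dimension $\mathrm r(T)^2$. So $\mathrm r(T)^2\le\mathrm r(T)$, and $T$ has simple socle.

The nonzero socle of $M_{\mathfrak p}$ lies in that of $T$, so it is simple too. Hence $M_{\mathfrak p}$ embeds in $R_{\mathfrak p}$, which is the injective hull of $\kappa$ over $R_{\mathfrak p}$. A faithful ideal of an Artinian local ring is the whole ring, so $M_{\mathfrak p}\cong R_{\mathfrak p}$. Since $M$ is torsion-free, it embeds in $M\otimes Q\cong Q$. Thus $M$ is isomorphic to an ideal $I$.

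Now take $K$ as in (4), and let $\pi:Q[\varepsilon]\to Q$ be the ring map $\varepsilon\mapsto0$. We have $\pi(A:K)=I$: the inclusion $\subseteq$ holds because $\varepsilon\in K$, and $\supseteq$ holds because $IK\subseteq A$. By (b), $K(A:K)=u(A:K)$ for a unit $u$ of $Q[\varepsilon]$. Applying $\pi$ gives
$$\operatorname{tr}(I)=(R:I)I=\pi(u)I\cong M.$$

**(c)$\Rightarrow$(d).** Since $(R:I)I=I$, the module $B=R:I\cong M^*$ equals the ring $I:I$. It is maximal Cohen–Macaulay over the Gorenstein ring $R$. So a system of parameters of $R$ is a $B$-regular sequence, and it lies in every maximal ideal $\mathfrak M$ of $B$. Therefore $d\le\operatorname{depth}B_{\mathfrak M}\le\dim B_{\mathfrak M}\le d$.

**(d)$\Rightarrow$(a).** Put $I=R:B$. By duality, $I\cong M^{**}\cong M$ and $R:I=B$. So (4) reads $K=B+R\varepsilon$, and
$$1\in K^2=B+B\varepsilon=K^3.$$

**The type.** Let $I$ be as in (c), and put $B=R:I=I:I$. If $A$ is not Gorenstein, then $K\neq A$, so $IB=I\subseteq\mathfrak m$. The maximal ideal $\mathfrak n=\mathfrak m+I\varepsilon$ of $A$ therefore satisfies $\mathfrak nK=\mathfrak mB+\mathfrak m\varepsilon$. Since $1\notin\mathfrak mB$,
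$$\mathrm r(A)=\ell(K/\mathfrak nK)=\mu_R(B)+1=\mu_R(B/R)+2.$$
By the depth lemma, $R/I$ is Cohen–Macaulay of dimension $d-1$. Dualizing $0\to I\to R\to R/I\to0$ gives
$$B/R\cong\operatorname{Ext}^1_R(R/I,R)\cong\omega_{R/I}.$$
Hence $\mu_R(B/R)=\mathrm r(R/I)$. ∎

## 5. The criterion $(*)$ fails in dimension two

This section is not needed for the proofs above. The proof of $(*)$ in [K] uses the equality $\omega:(\omega:\omega^2)=\omega^2$. That equality holds in dimension one, but it can fail in higher dimension, and so can $(*)$.

**Proposition 4.** *Let $k$ be a field, $V=k[[x]]$ and $S=V[[t]]$. Then*
$$R=V+V(t^6-xt^5)+Vt^7+t^{10}S$$
*is a two-dimensional Cohen–Macaulay local domain with $\operatorname{tr}(\omega_R)\cong\omega_R^*$ and $\operatorname{can.red}R=3$.*

*Proof.* The module $R$ is a ring because $(t^5S)^2=t^{10}S$. It is free over $P=V[[t^{10}]]$, with basis $1$, $t^6-xt^5$, $t^7$ and $t^{10+i}$ for $i\in\{1,2,3,4,5,8,9\}$. So it is Cohen–Macaulay of dimension two. It is a local domain because $S$ is a local domain finite over it, and the two rings have the same fraction field $Q$.

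Let $\lambda:S\to P$ be the coordinate of $t^9$ in the basis $1,t,\dots,t^9$, extended linearly to fraction fields. The pairing $(f,g)\mapsto\lambda(fg)$ on $S$ is perfect. Hence
$$K=\{g\in Q:\lambda(gR)\subseteq t^{10}P\}\cong\operatorname{Hom}_P(R,P)$$
is a canonical fractional ideal, and $t^{10}S\subseteq R$ forces $K\subseteq S$. Testing against $1$, $t^7$ and $t^6-xt^5$ gives
$$K=\Big\{\sum_{i\ge0} g_it^i:\ g_i\in V,\ \ g_9=g_2=0,\ \ g_3=xg_4\Big\}.$$

Modulo $t^5S$, this is spanned over $V$ by $1$, $t$ and $w=t^4+xt^3$. Also $K^2\supseteq K+Vt^9\supseteq t^5S$, since $1,t,t^8\in K$. Therefore
$$K^2=V+Vt+Vt^2+Vw+Vxt^4+t^5S,\qquad S/K^2\cong V/(x^2).$$
The module $K^3$ contains $K^2$ and $t^3$, so $K^3=S=K^4$. By Lemma 1(i), $\operatorname{can.red}R=3$.

Finally, $S/K^2$ has finite length and $\operatorname{depth}K=2$, so $\operatorname{Ext}^1_R(S/K^2,K)=0$. Thus $R:K=K:K^2=K:S=\mathfrak c$. By Lemma 1(ii),
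$$\operatorname{tr}(\omega_R)=K\mathfrak c=\mathfrak c=R:K\cong\omega_R^*.\qquad ∎$$
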